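\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization of the paper}
\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\oA}{\overline A}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbf s}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Slowly generating sets]{How large can a slowly generating set be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\s_\rho(G)$ be the largest size of a
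generating set whose undirected Cayley graph has diameter at least $\rho$.
Klopsch and Lev found this number for cyclic groups, for $\rho\le3$, and for
the largest possible $\rho$. For $\rho\ge4$ they proved that
$\s_\rho(G)\le3|G|/(2\rho)$.

We determine $\s_\rho(G)$ exactly in two situations, with $C$ an absolute
constant: for every group of exponent at least $\max\{2\rho-2,C\}$, and for
\emph{every} $\rho$ when $|G|$ has no prime factor below $C$. The second
result rests on a stability theorem, which says that a generating set of
nearly maximal diameter becomes standard in a large quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively. For $A\seq G$ put
$A^\pm:=A\cup\{0\}\cup(-A)$, and let $l_A(g)$ be the least number of elements
of $A^\pm$ with sum $g$. The largest value of $l_A$ is the diameter
$\diam_A(G)$ of the Cayley graph defined by $A$. Klopsch and Lev \cite{KL}
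computed the \emph{absolute diameter}
$$ \Delta(G):=\max\{\diam_A(G)\colon\<A\>=G\} $$
and asked how far the size of $A$ restricts $\diam_A(G)$. In terms of
$$ \s_\rho(G):=\max\{|A|\colon\rho\le\diam_A(G)<\infty\}, $$
their question is the following.
\begin{itemize}
\item[\textbf{P.}] Find $\s_\rho(G)$ for all $G$ and all
$\rho\in[2,\Delta(G)]$.
\end{itemize}

We answer it for all groups of exponent at least $\max\{2\rho-2,C\}$
(Theorem~\ref{t:exp}), and over the whole range of $\rho$ for groups without
small prime factors (Theorem~\ref{t:all}). Neither result restricts the rank
of the group, and the constants do not depend on $\rho$.

\begin{remark}
This is not a complete solution of Problem~P. Our theorems leave open the
case where $|G|$ has a prime factor below $C$ and, at the same time,
$\exp(G)<\max\{2\rho-2,C\}$. We also obtain no numerical value for $C$,
because for bounded $\rho$ we rely on an ineffective theorem of Griesmer.
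\end{remark}

\begin{organization}
The results are stated in Section~\ref{s:results} and compared with earlier
work in Section~\ref{s:context}. Section~\ref{s:aux} assembles the tools, and
the proofs occupy Sections~\ref{s:stab}--\ref{s:all}.
\end{organization}

\begin{notation}
We list the invariant factors of $G$ in \emph{decreasing} order. Thus
$G\cong\Z_{n_1}\oplus\Z_{n_2}\oplus\dotsb$ with $n_{i+1}\mid n_i$, where
$n_1=\exp(G)$ and $n_i=1$ for $i>\rk(G)$. The rank of the Sylow $2$-subgroup
is $\rk_2(G)$.

We write $tA$ for the $t$-fold sumset and $\pi(X):=\{g\colon X+g=X\}$ for the
period of $X$. A set with period $\{0\}$ is \emph{aperiodic}. We call $A$
\emph{symmetric} if $A=A^\pm$; only such sets matter for $\s_\rho(G)$. For a
quotient $Q$ of $G$, $\diam_A(Q)$ refers to the image of $A$. Characters take
values in $\R/\Z$, and $\|\cdot\|$ is the distance to the nearest integer.
Throughout,
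$$ h:=\rho-1\qquad\text{and}\qquad\alpha:=|A|/|G|. $$
\end{notation}

\section{Summary of results}\label{s:results}

In this section $C$ is a sufficiently large absolute constant. For positive
integers $u$ and $d\ge2$ let
$$ c(d,u):=2\Big\lfloor\frac{d-2}{2u}\Big\rfloor+1, $$
the size of the longest interval $[-k,k]\seq\Z_d$ whose $u$-fold sumset is
not $\Z_d$.

\subsection{Groups of large exponent}

\begin{theorem}\label{t:exp}
Let $G$ be a finite abelian group and let $\rho\in[4,\Delta(G)]$. If
$\exp(G)\ge\max\{2\rho-2,C\}$, then $\s_\rho(G)/|G|$ is the largest of the
following numbers, in which $d\ge2h$ runs over the divisors of $\exp(G)$:
\begin{itemize}
\item[(i)] $c(d,h)/d$, where $d\ge2h+2$;
\item[(ii)] $\displaystyle\frac1d\Big(c(d,h)+\frac2D
\Big(1+\Big\lfloor\frac{D-2}h\Big\rfloor\Big)\Big)$, where $d\equiv0$ or
$1\pmod{2h}$, the number $D>1$ divides $|G|/d$, and $d,D$ are not both even
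if $\rk_2(G)=1$.
\end{itemize}
\end{theorem}

In the range $\exp(G)\ge2\rho-2$ this leaves only finitely many pairs
$(\rho,\exp(G))$ untreated. Here is what it gives for $\rho=4$ and groups of
odd order. Put
$v(M):=\max_{D\mid M}\frac MD\big(1+\lfloor\frac{D-2}3\rfloor\big)$.

\begin{corollary}\label{c:four}
If $|G|$ is odd and $n:=\exp(G)\ge C$, then
$$ \s_4(G)=\begin{cases}
\frac13|G|&\text{if }n\equiv3\pmod6,\\[2pt]
\frac{n-2}{3n}|G|&\text{if }n\equiv5\pmod6,\\[2pt]
\frac{n-4}{3n}|G|+2v(|G|/n)&\text{if }n\equiv1\pmod6.
\end{cases} $$
\end{corollary}

\subsection{Groups without small prime factors}

\begin{theorem}\label{t:all}
Let $G$ be a finite abelian group whose order has no prime factor below $C$,
and let $\rho\in[2,\Delta(G)]$. Consider all choices of $t\ge0$, of divisors
$1<d_i\mid n_i$ for $i\in[1,t]$, and of a divisor $d\mid n_{t+1}$, such that
$$ u:=h-\sum_{i=1}^t\frac{d_i-1}2\quad\text{satisfies}\quad
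1\le u\le\frac{d-1}2. $$
Then $\s_\rho(G)/|G|$ is the largest of the following numbers:
\begin{itemize}
\item[(i)] $\displaystyle\frac{c(d,u)+2t}{d_1\dotsm d_t\,d}$, where $d>2u+1$;
\item[(ii)] $\displaystyle\frac1{d_1\dotsm d_t\,d}\Big(c(d,u)+\frac2D
\Big(t+1+\Big\lfloor\frac{D-2}u\Big\rfloor\Big)\Big)$, where
$d\equiv1\pmod{2u}$ and $D>1$ divides $|G|/(d_1\dotsm d_t\,d)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:vector}
Let $p=2m+1\ge C$ be prime and let $\rho\in[2,rm]$. Write $h=jm+u$ with
$0\le u<m$. Then
$$ \s_\rho(\Z_p^r)=\begin{cases}
c(p,h)\,p^{r-1}+2(p^{r-1}-1)/h&\text{if }h\mid m,\\
(p+2j+2)\,p^{r-j-1}&\text{if $u=0$ and $j\ge2$},\\
(c(p,u)+2j)\,p^{r-j-1}&\text{otherwise.}
\end{cases} $$
\end{corollary}

Some condition on the primes is needed, even for groups of odd order. For
$G=\Z_3^r$ and $\rho=r\ge4$ the formula of Theorem~\ref{t:all} gives $2r+3$,
whereas $\s_r(\Z_3^r)=2r+1+2\lfloor r/2\rfloor$ by \cite[Corollary~2.8]{KL}.

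\subsection{The structure of slowly generating sets}

A \emph{cross} in a finite abelian group $Q$ is a set
$\{b_1,\dots,b_r\}^\pm$, where $Q=\<b_1\>\oplus\dots\oplus\<b_r\>$ and the
orders of the $b_i$ are the invariant factors of $Q$. A quotient $Q$ of $G$
is a \emph{cross quotient} for $A$ if the image of $A^\pm$ is a cross. The
trivial quotient always qualifies.

\begin{theorem}\label{t:stab}
If $|G|$ has no prime factor below $100$, then every generating set $A$ has a
cross quotient $Q$ with
$$ \Delta(G)-\Delta(Q)\le50\big(\Delta(G)-\diam_A(G)\big). $$
\end{theorem}

For a large set we can find a specific cross quotient, even when the diameter
is far below $\Delta(G)$.

\begin{theorem}\label{t:cross}
Suppose that $|G|$ has no prime factor below $C$, and that
$$ h=\sum_{i=1}^j\frac{n_i-1}2+u,\qquad j\ge1,\qquad
0\le u<\frac{n_{j+1}-1}2. $$
If $A$ generates $G$, $\diam_A(G)>h$, and
$$ |A|\ge\Big(2j+\frac{n_{j+1}-1}{2u+2}\Big)\frac{|G|}{n_1\dotsm n_{j+1}}, $$
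then $A$ has a cross quotient with invariant factors $n_1,\dots,n_j$.
\end{theorem}

\section{Context and motivation}\label{s:context}

\noindent(i) \emph{Exact values.}\quad Klopsch and Lev \cite{KL} determined
$\s_\rho(G)$ for $\rho\le3$, for $\rho=\Delta(G)$, and for cyclic $G$. For
$\rho\ge4$ they proved $\s_\rho(G)\le3|G|/(2\rho)$, with equality exactly
when $2\rho\mid\exp(G)$. For $G=\Z_2^r$ the problem concerns covering radii
of codes. There the case $\rho=4$ is due to Davydov and Tombak \cite{DT}, and
Lev \cite{L} showed that $\s_\rho(\Z_2^r)=(\rho+1)2^{r-\rho}$ for
$\rho\in[3,r]$. Corollary~\ref{c:vector} is the counterpart of Lev's theorem
in large characteristic. We know of no other general determination of
$\s_\rho(G)$. Theorem~\ref{t:stab} is a stable form, for large primes, of
\cite[Theorems~2.1 and~2.2]{KL}.

\smallskip\noindent(ii) \emph{Related problems.}\quad The variant in which
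subtraction is forbidden is studied in \cite{KL2} and \cite{B2}. The sets
behind Theorem~\ref{t:all}(i) are symmetric versions of a construction of
Bajnok \cite{B2}. Those behind part (ii) extend \cite[Lemma~8.4]{KL} and use
Bajnok's $h$-incomplete sets \cite{B1}. Kneser's theorem alone does not give
our formulae: a symmetric interval has odd length, and the resulting loss can
be a whole coset of a large subgroup.

\smallskip\noindent(iii) \emph{Methods.}\quad Dense graphs of large diameter
are known to resemble tori; see Benjamini, Finucane and Tessera \cite{BFT},
and Tao and Vu \cite{TV} for iterated sumsets. Lemma~\ref{l:ring} and Step~3
in Section~\ref{s:cross} are instances of this principle, which we prove by
Bogolyubov's method. Averaging over a relation is a familiar way of bounding
covering radii \cite{HKM}. Chebyshev polynomials were applied to diameters in
\cite{CFM}, and the behaviour of covering radii under projection is standard
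in the geometry of numbers \cite{KaL}. We also use Hamidoune's atoms
\cite{H} and Griesmer's inverse theorem \cite{G}.

\section{Auxiliary results}\label{s:aux}

\begin{theorem}[Klopsch and Lev \cite{KL}]\label{t:KL}
We have $\Delta(G)=\sum_i\lfloor n_i/2\rfloor$. Let $\rho\in[2,\Delta(G)]$.
If $G$ is cyclic, then $\s_\rho(G)/|G|$ is the maximum of $c(d,h)/d$ over the
divisors $d\ge2\rho$ of $|G|$. If $|G|$ is odd and $n=\exp(G)$, then
$\s_\rho(G)=|G|-2$ for $\rho=2$, while for $\rho=3$ it equals
$\frac{n-1}{2n}|G|$ if $n\equiv3\pmod4$ and $\frac{n-1}{2n}|G|-1$ if
$n\equiv1\pmod4$.
\end{theorem}

\begin{theorem}[Kneser \cite{K}]
Let $X=X_1+\dots+X_t$ with non-empty $X_i\seq G$, and let $L=\pi(X)$. Then
$|X|\ge\sum_i|X_i+L|-(t-1)|L|$. In particular, if $X\ne G$, the images
$\overline X_i\seq G/L$ satisfy $\sum_i(|\overline X_i|-1)\le[G:L]-2$.
\end{theorem}

We shall also use the \emph{pigeonhole principle} in this form: if two
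subsets of $H$-cosets have sizes adding up to more than $|H|$, then their sum
is a full coset.

\begin{theorem}[Bajnok \cite{B1}]\label{t:B}
Every abelian group $K$ of order $D\ge2$ has, for each $u\ge1$, a subset $B$
with $|B|=1+\lfloor(D-2)/u\rfloor$ and $uB\ne K$.
\end{theorem}

Call $X$ \emph{$\eps$-periodic} for a subgroup $K$ if
$|X+K|-|X|\le\eps|K|$. The next statement is contained in
\cite[Theorem~1.15]{G}, applied to two equal sets in a finite group.

\begin{theorem}[Griesmer]\label{t:G}
For each $\eps>0$ there are $\delta,q>0$ with the following property. If
$|A|>\eps|G|$ and $|2A|\le2|A|+\delta|G|$, then for some subgroup $K$ of
index at most $q$ one of these holds:
\begin{itemize}
\item[(I)] $2A$ is $\eps$-periodic for $K$;
\item[(II)] $2A$ is not $\eps$-periodic for $K$, and $A=A'\cup A''$ with both
parts non-empty, where $A'$ is $\eps$-periodic for $K$ and $A''$ lies in one
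$K$-coset disjoint from $A'$;
\item[(III)] a translate of $A$ lies in $\chi^{-1}(I)$, where
$\chi\colon K\to\Z_d$ is an epimorphism, $I$ is an interval, and
$|\chi^{-1}(I)|<|A|+\eps|G|$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:atom}
Let $A$ be a symmetric generating set. Suppose that some $X$ satisfies
$|X|\ge2$ and $|X+A|\le\min\{|G|-2,|X|+\kappa\}$. Then $|F+A|\le|F|+\kappa$
for some $F$ which is a pair $\{0,g\}$ or a non-zero proper subgroup.
\end{lemma}

\begin{proof}
Among the sets $F$ with $|F|\ge2$ and $|F+A|\le|G|-2$, minimize $|F+A|-|F|$
and then $|F|$. The minimizers are called $2$-atoms, and distinct $2$-atoms
share at most one element \cite[Theorem~1]{H}. Take a $2$-atom $F\ni0$. For
distinct $x,y\in F$, the $2$-atom $x+y-F$ contains $x$ and $y$, so it equals
$F$. Suppose that $|F|\ge3$. Given $0\ne y\in F$, choose
$x\in F\setminus\{0,y\}$. Then $x+y-F=F=x-F$, whence $F+y=F$. Thus $F$ is a
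subgroup.
\end{proof}

\begin{lemma}\label{l:bog}
Let $A$ be a symmetric generating set with $|tA|\ge\gamma|G|$, where $t\ge1$.
There is a set $\Gamma$ of at most $64\gamma^{-4}$ characters, with common
kernel contained in $8tA$, such that $\|\chi(a)\|\le1/(\gamma^2t)$ for all
$\chi\in\Gamma$ and $a\in A$.
\end{lemma}

\begin{proof}
The even function $\varphi:=\max\{0,1-l_A/(2t)\}$ is supported on $2tA$ and
has mean at least $\gamma/2$. Let
$\Gamma:=\{\chi\colon|\hat\varphi(\chi)|\ge\gamma^2/8\}$. Parseval's identity
bounds $|\Gamma|$. Since $|\varphi(x+a)-\varphi(x)|\le1/(2t)$, we have
$4\|\chi(a)\|\,|\hat\varphi(\chi)|\le1/(2t)$. On the common kernel, Fourier
inversion shows that the fourfold convolution of $\varphi$ is at least
$(\gamma/2)^4-(\gamma^2/8)^2>0$.
\end{proof}

A \emph{chain} is a sequence $y_1,\dots,y_s$ such that the groups
$V_l:=\<y_1,\dots,y_l\>$ have indices $d_l:=[V_l:V_{l-1}]>1$. Each element of
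$V_s$ is then uniquely of the form $\sum\lambda_ly_l$ with
$0\le\lambda_l<d_l$.

\begin{lemma}\label{l:delta}
Let $|G|$ be odd and $V\le G$. Then $\Delta(V)+\Delta(G/V)\le\Delta(G)$.
Consequently $\sum(d_l-1)\le2\Delta(V_s)$ for every chain, and $tB=\<B\>$
whenever $0\in B\seq G$ and $t\ge2\Delta(G)$.
\end{lemma}

\begin{proof}
The product $n_1\dotsm n_k$ is the largest order of a $k$-generated subgroup
of $G$. Take $a$ elements of $V$ and lifts of $k-a$ elements of $G/V$. This
shows that $n_1\dotsm n_k$ is at least the product of any $k$ of the
invariant factors of $V$ and $G/V$ taken together. So the numbers $\log n_i$
majorize the logarithms of those factors, and we apply Karamata's inequality
to $e^x-1$.
\end{proof}

Finally, suppose that $n$ has no prime factor below $p$. A divisor
$q\in[p,n/p]$ satisfies $q/n=o(\log_nq)$ as $p\to\infty$. Hence proper
divisors $q_1,q_2,\dots$ of $n$ with product $P$ satisfy, uniformly,
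\begin{equation}\label{e:small}
\sum(q_l-1)=o(n\log_nP).
\end{equation}

\section{Stability of the absolute diameter}\label{s:stab}

Put $\theta:=0.98$. Theorem~\ref{t:stab} is the case $R=\{0\}$ of the
following statement.

\begin{proposition}
Suppose that $|G|$ has no prime factor below $100$. Let $A$ be a symmetric
generating set and let $R\le G$. Then some quotient $Q$ of $G/R$ is a cross
quotient for $A$ and satisfies
$$ \frac1{|R|}\sum_{r\in R}l_A(z+r)\le\theta\Delta(G)+(1-\theta)\Delta(Q)
\qquad(z\in G). $$
\end{proposition}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Call a subgroup
$V\ne\{0\}$ \emph{cheap} if $l_A\le\theta\Delta(V)$ on $V$. If there is one,
the result for $G/V$ and Lemma~\ref{l:delta} finish the proof. So assume that
there is none.

Write $n=\exp(G)=2m+1$ and represent residues modulo $n$ in $[-m,m]$. On a
coset of a non-zero subgroup of $\Z_n$, the mean absolute value is at most
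$0.26n$. Choose a maximal family $a_1,\dots,a_w\in A$ generating a subgroup
$T\cong\Z_n^w$, and write $G=T\oplus K$.

\smallskip\noindent\emph{Assertion 1. Each $x\in A$ is of the form $y$ or
$\pm a_i+y$, where $y$ has order less than $n$.}

By maximality, the order $e$ of $x$ modulo $T$ is a proper divisor of $n$.
Let $f:=n/e$ and let $\sum x_ia_i$ be the $T$-component of $x$, so that
$ex=\sum ex_ia_i$. Put $J:=\{i\colon f\nmid x_i\}$ and
$V:=\<a_i\colon i\in J\>$.

Suppose that $|J|\ge2$. Write $v\in V$ as $tex+(v-tex)$ and average over the
integers $|t|<f/2$. This gives $l_A(v)\le0.26n(|J|+1)\le\theta|J|m$, so $V$
is cheap.

Suppose that $J=\{i\}$ and $x_i\equiv\pm g\pmod f$ with $2\le g\le f/2$. Each
element of $V$ is within $e/2$ steps of some $e(tg+s)a_i$ with $|s|\le g/2$
and $|t|\le f/(2g)+1/2$. Its length is therefore at most
$e(f/(2g)+g/2+1)\le n/4+2e$, and again $V$ is cheap.

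So $J=\varnothing$, or $J=\{i\}$ and $x_i\equiv\pm1\pmod f$. The assertion
follows, with $ey=0$.

\smallskip
Let $Y_0$ and $Y_i$ be the sets of elements of order less than $n$ in $A$ and
in $A-a_i$, respectively. Put $Y:=\bigcup_{i\ge0}Y_i^\pm\seq2A$ and
$W:=\<Y\>$. Then
$$ A=Y_0\cup\bigcup_{i\ge1}\pm(a_i+Y_i),\qquad G=T+W. $$
We claim that $\exp(W)<n$. Otherwise take a minimal family of $s\ge2$
elements of $Y$ whose orders have least common multiple $n$. Each order is at
most $n/100^{s-1}$ (compare \cite[Lemma~5.2]{KL}). On the subgroup they
generate we get $l_A\le sn/100^{s-1}$, so this subgroup is cheap. From now on
let $e:=\exp(W)\le n/100$, and put $W_i:=\<Y_i\>$.

\smallskip\noindent\emph{Assertion 2. For $i\ge1$, each element of $W_i$ is a
sum of at most $m/10$ elements of $Y_i$, and $l_A\le m$ on $\<a_i\>+W_i$.}

Choose a chain in $Y_i$ generating $W_i$, and let
$t_s:=\sum_{l\le s}(d_l-1)$. If $t_s\le m/2$, then $l_A\le m$ on
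$V:=\<a_i\>+V_s$. Indeed, up to sign an element of $V$ is $\lambda a_i+v$
with $0\le\lambda\le m$ and $v\in V_s$. As $0\in Y_i$, it is a sum of
$\max\{\lambda,t_s\}$ elements of $a_i+Y_i$ and $\max\{0,t_s-\lambda\}$
copies of $-a_i$.

It remains to rule out $t_s>m/10$. For the first such $s$ we have
$t_s\le m/10+e\le m/2$. Write $V=\<a_i\>\oplus V'$. Then $V_s$ lies in the
$e$-torsion subgroup of $V$, so $t_s/2\le\Delta(V_s)\le e/2+\Delta(V')$.
Hence $\Delta(V)\ge m+m/20-e/2\ge m/\theta$, and $V$ is cheap. This proves
the assertion.

\smallskip
Let $\widetilde R:=\{(t,y)\in T\times W\colon t+y\in R\}$. Let $I$ be the set
of those $i$ for which the $a_i$-coordinate of $t$ does not vanish
identically on $\widetilde R$. Put $T_I:=\<a_i\colon i\in I\>$ and
$W':=\sum_{i\in[1,w]\setminus I}W_i$. Apply the induction hypothesis to
$W/W'$, with the images of $Y$ and of $\widetilde R$, to get a cross quotient
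$Q_1$. Set $Q:=(T/T_I)\oplus Q_1$. The natural map $T\times W\to Q$ kills
$\widetilde R$, so it factors through $G/R$. It sends $A$ onto the union of
$\{\pm a_i\colon i\notin I\}$ and the image of $Y$, which is a cross.

Consider $g=\sum\lambda_ia_i+y$ with $|\lambda_i|\le m$ and $y\in W$. Take a
shortest representation of $y$ modulo $W'$ by elements of $Y$, of length
$\ell(y)$. Assign each summand to $Y_0$ or to one of the sets $Y_i^\pm$ with
$i\in I$. By Assertion~2, at most $m/10$ summands are assigned to each
$Y_i^\pm$. Replace the summands by the corresponding elements of $A$. Then
correct the coordinates in $I$ directly, and correct the other coordinates
and the $W'$-component by Assertion~2. This yields
$$ l_A(g)\le\ell(y)+\sum_{i\in I}(|\lambda_i|+m/10)+(w-|I|)m. $$
Averaging over a coset of $\widetilde R$, we bound the mean of $l_A$ on $z+R$
by
$$ \theta\Delta(W)+(1-\theta)\Delta(Q_1)+0.7|I|m+(w-|I|)m. $$
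Since $W\cap T\seq T_I$, the group $W$ embeds in the $e$-torsion subgroup of
$T_I\oplus K$. Thus $\Delta(W)\le|I|e/2+\Delta(G)-wm$. Together with
$\Delta(Q)=(w-|I|)m+\Delta(Q_1)$, this gives the required bound.
\end{proof}

\section{Slowly generating sets, I: Constructions}\label{s:constr}

\begin{lemma}\label{l:lower}
Each number listed in Theorem~\ref{t:exp} or Theorem~\ref{t:all} is at most
$\s_\rho(G)/|G|$.
\end{lemma}

\begin{proof}
Passing to the full preimage of a symmetric generating set preserves density
and does not decrease the diameter, so we may work in quotients of $G$. Let
$Q=\Z_{d_1}\oplus\dots\oplus\Z_{d_t}\oplus\Z_d$, with generators
$e_1,\dots,e_t,e$. For Theorem~\ref{t:exp} take $t=0$ and $u=h$. Put
$S_k:=\{e_1,\dots,e_t,e,2e,\dots,ke\}^\pm$.

For (i), take $S_k$ with $k=\lfloor(d-2)/(2u)\rfloor$. Its diameter exceeds
$h$ because $uk<\lfloor d/2\rfloor$.

For (ii), let $k:=\lfloor d/2\rfloor/u$, so that $c(d,u)=2k-1$. We may assume
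that the kernel $K$ of $G\to Q$ has order $D$. Let $B\seq K$ be as in
Theorem~\ref{t:B}, and let $g_i,g$ be lifts of $e_i,ke$. Let $A$ consist of
the full preimage of $\{ie\colon|i|<k\}$, the elements $\pm g_i$, and the
sets $\pm(g+B)$. This is a generating set of the stated density. If $d$ is
odd, then $\sum\frac{d_i-1}2e_i+uke$ has just one representation by at most
$h$ elements of $S_k$. So $hA$ meets the fibre above it in a translate of
$uB\ne K$.

Now let $d=2hk$ and $t=0$. Then $hA$ meets the fibre above $hke$ in
$\pm h(g+B)$. If $D$ is odd and coprime to $h$, this fibre contains an
element $z$ of order two, and we translate $B$ so that $z\notin h(g+B)$.
Otherwise $D$ has a prime factor $q\le h$. As
$1+\lfloor(D-2)/h\rfloor\le D/q$, it suffices to treat $D=q$, where $|B|=1$.
If $q$ is odd, the two elements $\pm h(g+B)$ do not fill the fibre. If $q=2$,
the listed number is $1/h$ and $\rk_2(G)\ge2$. In this case we use a cross in
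the quotient $\Z_{2h}\oplus\Z_2$.
\end{proof}

\section{Slowly generating sets, II: Groups of large exponent}

In this section $h\ge3$, the set $A$ is symmetric and generates $G$, and
$z\notin hA$. Let $\sigma$ be the maximum in Theorem~\ref{t:exp}. We shall
use the bound
\begin{equation}\label{e:c}
c(d,u)\ge(d-1)/u-1.
\end{equation}
Call an epimorphism $\chi\colon G\to\Z_d$ \emph{narrow} if
$k\in\chi(A)\seq[-k,k]$ for some $k\ge1$ with $2hk\le1.01d$.

\begin{proposition}\label{p:narrow}
If $n:=\exp(G)\ge\max\{2h,13\}$ and there is a narrow epimorphism, then
$\alpha\le\sigma$.
\end{proposition}

\begin{proof}
Let $H:=\ker\chi$, $A_i:=A\cap\chi^{-1}(i)$ and $\alpha_i:=|A_i|/|H|$. Then
$\alpha_{-i}=\alpha_i$ and $d\alpha=\sum\alpha_i$. We may assume that
$\zeta:=\chi(z)$ lies in $[0,d/2]$. Put $k_0:=\lfloor(d-2)/(2h)\rfloor$. If
$k\le k_0$, then $\alpha\le c(d,h)/d\le\sigma$. So let $k>k_0$. As
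$\zeta\le\lfloor d/2\rfloor\le h(k_0+1)$, we have
$$ e:=hk-\zeta\ge h(k-k_0-1)\ge0. $$

\noindent\emph{Case 1: $e=0$.} Here $d\in\{2hk,2hk+1\}$ and $z\notin hA_k$.
Let $L:=\pi(hA_k)$ and $D:=[H:L]$. Kneser's theorem gives
$D\alpha_k\le1+\lfloor(D-2)/h\rfloor$, and $d\alpha\le2k-1+2\alpha_k$. This
is the bound (ii), unless $d,D$ are even and $\rk_2(G)=1$.

In that event $2d\mid n$, and the only element of order two in $G/L$ lies in
$H/L$. So $z$ and $-z$ are distinct modulo $L$, and both are missed by
$hA_k$. Hence $D\alpha_k\le1+\lfloor(D-3)/h\rfloor$. For $h\ge4$ we get
$\alpha_k\le1/4$ and $\alpha\le(4k-1)/(2d)=c(2d,h)/(2d)$. For $h=3$ we get
$\alpha<1/3$ and $12\mid n$. As $n>12$, it is divisible by $8$ or by an odd
multiple of $3$ greater than $3$. Either divisor gives $\sigma\ge1/3$.

\smallskip\noindent\emph{Case 2: $e\ge1$ and $k\ge2$.} Narrowness gives
$k_0\ge1$, so it suffices to prove $d\alpha\le2k_0+1$. By the pigeonhole
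principle, $\alpha_i+\alpha_{i'}\le1$ whenever $i+i'=\zeta-tk$ with
$0\le t\le h-2$.

If $e<k$, take $t=h-2$ to obtain $\sum_{i=k-e}^k\alpha_i\le(e+1)/2$. Thus
$d\alpha\le2k-e$. This is at most $2k_0+1$, because
$e\ge\max\{1,3(k-k_0-1)\}$.

If $e\ge k$, choose $t$ so that $\zeta':=\zeta-tk\in[0,k]$. Then
$\alpha_i+\alpha_{i-\zeta'}\le1$ for all $i$. If $\zeta'>0$, each residue
class modulo $\zeta'$ meets $[-k,k]$ in some number $\ell\ge2$ of points, and
contributes at most $\lceil\ell/2\rceil\le2\ell/3$. So
$d\alpha\le\lfloor(4k+2)/3\rfloor$. This also holds for $\zeta'=0$, when all
$\alpha_i\le1/2$. Finally $k\le1.01(k_0+7/6)$, whence $(4k+2)/3<2k_0+2$.

\smallskip\noindent\emph{Case 3: $e\ge1$ and $k=1$.} Now
$1.98h\le d\le2h+1$. Unless $(h,\zeta)=(3,1)$, there are $x,y\ge0$ with
$x-y=\zeta$ and $2\le x+y<h$. Kneser's theorem for $A_0+xA_1-yA_1$ then gives
$$ d\alpha=\alpha_0+2\alpha_1\le1+1/D\le3/2 $$
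for some divisor $D>1$ of $|H|$. If $(h,\zeta)=(3,1)$, then $n\ne d$, and the
pigeonhole principle gives $\alpha_0+\alpha_1\le1$ and $\alpha_1\le1/2$. So
$d\alpha\le3/2$ here too.

If $n=d$, the pair $(d,D)$ is allowed in (ii), and we are done. If $n=2d$,
then $\sigma\ge c(n,h)/n\ge3/(2d)$. If $n\ge3d$, then \eqref{e:c} gives
$\sigma\ge1/h-4/(3n)\ge3/(2d)$.
\end{proof}

\begin{lemma}\label{l:ring}
If $h$ exceeds an absolute constant and $\alpha\ge1/(3h)$, then there is a
narrow epimorphism.
\end{lemma}

\begin{proof}
Along a shortest path $x_0,x_1,\dots$ in the Cayley graph, the sets
$x_{3i}+A$ are disjoint. For $t:=\lfloor h/8\rfloor$ this gives
$|tA|\ge t|A|/3\ge|G|/100$. Since $8tA\ne G$, Lemma~\ref{l:bog} provides a
non-zero character with $\max_{a\in A}\|\chi(a)\|=O(1/h)$. Choose a non-zero
character minimizing this maximum. Regard it as an epimorphism onto $\Z_d$,
and write the maximum as $k/d$. Put
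$$ \widetilde G:=\{(i,x)\in\Z\times G\colon\chi(x)\equiv i\bmod d\},\qquad
\widetilde A:=\{(i,a)\in\widetilde G\colon a\in A,\ |i|\le k\}. $$
The infinite group $\<\widetilde A\>$ maps onto $G$, with kernel
$\Z\cdot(sd,0)$ for some $s\ge1$. So $(i,x)\mapsto i/(sd)$ induces a non-zero
character of $G$ with maximum $k/(sd)$ on $A$. Hence $s=1$, and
$\widetilde A$ generates $\widetilde G$.

Take a shortest representation of $(i,x)\in\widetilde G$ with $|i|<k$, of
length $\ell$. Order its terms so that the first coordinates of the partial
sums stay in $[-k,k]$; for this, always take a term of the opposite sign to
the current sum if one remains. The same packing argument gives
$\ell|A|/3\le(4k+1)|G|/d$, so $\ell=O(1)$. Every element of $G$ is within
$d/(2k)$ steps of such an $x$. Therefore $h\le d/(2k)+O(1)$.
\end{proof}

Two more lemmata are needed for bounded $h$.

\begin{lemma}\label{l:holes}
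Suppose that $2A$ is aperiodic and that $K$ is a non-zero proper subgroup.
Then two distinct $K$-cosets meet $A$ and together contain at most $|K|$ of
its elements. In particular, $|A+K|\ge|A|+|K|$.
\end{lemma}

\begin{proof}
Some coset $x$ meets $2A$ without being contained in it. We apply the
pigeonhole principle. If $x=K$, then $A$ fills at most half of every coset,
and it meets at least two. Otherwise write $x=c+c'$ with cosets $c,c'$
meeting $A$. If $c\ne c'$, take these two. If $c=c'$, take $c$ and $-c$.
\end{proof}

\begin{lemma}\label{l:exact}
If $hA$ is aperiodic and $\alpha\ge1/h$, then $G$ is cyclic or has a narrow
epimorphism.
\end{lemma}

\begin{proof}
Call a non-zero proper subgroup $K$ \emph{tight} if $|A+K|=|A|+|K|$.

We begin with a computation. Suppose that, outside the two cosets of
Lemma~\ref{l:holes}, $A$ consists of a non-empty set $S\seq Q:=G/K$ of full
$K$-cosets. Let $\oA$ be the image of $A$ and let $a:=|A|/|K|$, so that
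$|S|\ge a-1$. The set $S+(h-1)\oA$ misses the image of $z$; let $P$ be its
period. Kneser's theorem and Lemma~\ref{l:holes}, applied to the preimage of
$P$, give
$$ ha\ge|Q|\ge|P|+|S|+(h-1)(|\oA+P|-|P|)\ge|P|+ha-1. $$
So $P=\{0\}$ and equality holds throughout, also at each step of Kneser's
inequality. Thus
\begin{equation}\label{e:tight}
K\text{ is tight},\qquad|Q|=h(|\oA|-1),\qquad|S+\oA|=|S|+|\oA|-1.
\end{equation}

\noindent\emph{Case 1: there is a tight subgroup.} Let $K$ be a maximal one.
All cosets meeting $A$, other than the two exceptional ones, are full. There
is at least one full coset, since otherwise $|G|=2|A|$, whereas
$|G|\ge3|A|-1$ by Kneser's theorem. So \eqref{e:tight} holds.

If $|S|=1$, then $|\oA|=3$ and $|Q|=2h\ge6$, so $\oA=\{0,\pm g\}$. If
$|S|\ge2$, apply Lemma~\ref{l:atom} to $\oA$ with $X=S$ and
$\kappa=|\oA|-1$. A non-zero proper subgroup $F$ with
$|\oA+F|<|\oA|+|F|$ would have a tight preimage, contrary to maximality. So
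we obtain a pair $\{0,g\}$, and $\oA$ consists of full $\<g\>$-cosets and at
most one progression with difference $g$. The same remark, applied to
$F=\<g\>$, forces $\<g\>=Q$. In either situation $Q$ is cyclic,
$\oA=\{-kg,\dots,kg\}$, and $|Q|=2hk$. The map $G\to Q$ is narrow.

\smallskip\noindent\emph{Case 2: no subgroup is tight.} Suppose that $G$ is
not cyclic. Since $|(h-1)A|\le|G|-|A|\le(h-1)|A|$, some $t\in[1,h-2]$ has
$|tA+A|\le|tA|+|A|$. Lemma~\ref{l:atom} yields $g\ne0$ with
$|A+\{0,g\}|\le|A|+2$. Let $K:=\<g\>$. Each of the two cosets of
Lemma~\ref{l:holes} meets $A$ in one progression, and any other coset meeting
$A$ is full. By \eqref{e:tight} there is no full coset. Hence $[G:K]=2$,
$G=K\oplus\<s\>$, and $N:=|K|$ is even.

By symmetry, after replacing $s$ with $s+\frac N2g$ if necessary, we have
$$ A=\{ig\colon|i|\le k_1\}\cup\{s+ig\colon|i|\le k_2\}. $$
Put $k:=\max\{k_1,k_2\}$ and $\delta:=|k_1-k_2|$. As $\<s\>$ is not tight,
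Lemma~\ref{l:holes} gives $\delta\ge2$. In each $K$-coset, $hA$ contains a
progression of radius $hk-\delta$. Since $hA\ne G$ and $\alpha\ge1/h$,
$$ hk-\delta+1\le N/2\le hk-h(\delta-1)/2. $$
This is impossible for $h\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
By Lemma~\ref{l:lower} we only have to exclude $\alpha>\sigma$. Let
$n:=\exp(G)$. Taking $d=n$ in (i), or in (ii) with $D=|G|/n$ if $n\le2h+1$,
shows that $\sigma\ge1/(2h+1)$. So Lemma~\ref{l:ring} and
Proposition~\ref{p:narrow} dispose of all large $h$.

Fix $h$, and suppose that there is a sequence of counterexamples with
$n\to\infty$. By \eqref{e:c}, $\alpha>1/h-2/n$. Replacing $A$ with
$A+\pi(hA)$, we may assume that $\pi(A)=\pi(hA)$. The quotient by this
subgroup is not cyclic, by Theorem~\ref{t:KL}. It has no narrow epimorphism,
by Proposition~\ref{p:narrow} applied to the original group. Rename this
quotient $G$; now $hA$ is aperiodic.

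If $|G|$ is bounded along a subsequence, then eventually $\alpha\ge1/h$ on
it, contrary to Lemma~\ref{l:exact}. So $|G|\to\infty$. Kneser's theorem
gives
$$ |G|>|2A|+(h-2)(|A|-1),\qquad|2A|\ge2|A|-1. $$
Hence $\alpha\to1/h$ and $|2A|\le2|A|+o(|G|)$. Apply Theorem~\ref{t:G} with
$\eps=1/(200h)$.

In case (I), enlarge $K$ to $\pi(2A+K)$. Then $2A$ is still $\eps$-periodic,
so $K\ne G$. Kneser's theorem and Lemma~\ref{l:holes} give
$$ |2A|\ge2|A+K|-(1+\eps)|K|\ge2|A|+(1-\eps)|K|. $$
This is impossible, as $K$ has bounded index.

In case (II), $2A'$ is a union of full cosets. Let $c$ be the coset
containing $A''$. If $c=-c$, then $A'=-A'$ and $c+c=K\seq2A'$. If $c\ne-c$,
then $-A''$ is the part of $A'$ in $-c$, so $2A''=c+c$. The remaining cosets
of $2A+K$ lie in $A'+c$, where $2A$ misses at most $\eps|K|$ elements. So
$2A$ is $\eps$-periodic, a contradiction.

In case (III), $K=G$ because $0\in A$ and $A$ generates $G$. The symmetric
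set $\chi(A)$ lies in an interval of fewer than $(\alpha+\eps)d<d/2$
residues. So $\chi$ is narrow, a final contradiction.
\end{proof}

\section{Slowly generating sets, III: Finding a cross}\label{s:cross}

In this section no finite group has a prime factor of its order below $p$,
and asymptotic notation refers to $p\to\infty$. Put $\eta:=10^{-3}$. A
probability measure on a group is \emph{spread} if each coset of a subgroup
of index $d$ has measure at most $d^{-\eta}$. This property is preserved by
epimorphisms.

\begin{lemma}\label{l:spread}
Let $\mu$ be a spread measure on $V$, with support $S$ and
$\max\mu\le M/|V|$. For every positive integer $n$, we have $V=t(S-S)$ with
$$ t=O(n^{1-\eta}\log2M)+o(n\Delta(nV)). $$
Here, and below for groups, $nV$ denotes $\{nv\colon v\in V\}$.
\end{lemma}

\begin{proof}
Suppose first that $nV=\{0\}$. Let $\chi$ be a character of order $d>1$, and
let $s,s'$ be independent with law $\mu$. With probability at least $1/4$ we
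have $\|\chi(s-s')\|\ge d^{\eta-1}/4$. Hence
$$ f(\chi):=\Big|\sum_s\mu(s)e^{2\pi i\chi(s)}\Big|^2\le1-\delta,\qquad
\delta:=n^{2\eta-2}/8. $$
Also $\sum_\chi f(\chi)\le M$. Let $P(x):=T_{t-1}(x/(1-\delta))$, where
$T_{t-1}$ is the Chebyshev polynomial. Then $|P|\le1$ on $[0,1-\delta]$, and
$P(1)\ge\frac12(1+\sqrt\delta)^{t-1}>M$ for some $t=O(n^{1-\eta}\log2M)$. The
signed measure with Fourier transform $fP(f)$ is supported on $t(S-S)$. By
Fourier inversion it vanishes nowhere.

In general, let $t(V)$ be the least admissible $t$. Using the image measures,
we have $t(V)\le t(V/nV)+n\,t(nV)$. It remains to show that
$t(U)\le\eps\Delta(U)$ for each group $U$ with a spread measure, where
$\eps=o(1)$. Let $U\ne\{0\}$ have rank $r$ and smallest invariant factor
$q>1$. The first paragraph, with $M=q^r$, gives $t(U/qU)\le\eps r(q-1)/2$ for
a suitable $\eps=O(p^{-\eta}\log p)$. Since
$\Delta(U)=r(q-1)/2+q\Delta(qU)$, induction on $|U|$ completes the proof.
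\end{proof}

Let $S$ be a finite symmetric generating set of $\Z^g$. Its convex hull is
the unit ball of a norm on $\R^g$. Let $\mu(S)$ be the largest distance, in
this norm, of a point from $\Z^g$. By a cross in $\Z^g$ we mean $B^\pm$ for a
basis $B$.

\begin{lemma}\label{l:lattice}
If $g\ge1$ and $\mu(S)>(g-1)/2$, then some epimorphism $\Z^g\to\Z^{g-1}$ maps
$S$ onto a cross.
\end{lemma}

\begin{proof}
Put $\delta(S):=g/2-\mu(S)$. Rounding coordinates with respect to $g$
independent elements of $S$ shows that $\delta(S)\ge0$. For a subspace $W$
spanned by elements of $S$, define $\delta_W$ in the same way from
$W\cap\Z^g$ and the restricted norm. Approximating first modulo $W$ and then
inside $W$ gives
$$ \delta(S)\ge\delta_W+\delta(S\bmod W). $$
We make three observations.

(a) If $0\ne a\in S$ is not primitive, then $\delta_{\R a}\ge1/4$.

(b) If $a_1,\dots,a_g\in S$ are primitive and independent but not a basis of
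$\Z^g$, then $\delta(S)\ge1/2$. Indeed, in coordinates with respect to the
$a_i$, the group $\Z^g/\<a_1,\dots,a_g\>$ is a non-zero finite subgroup of
$(\R/\Z)^g$. By primitivity it has non-zero projection on at least two
coordinates, say the first two. On each of its cosets
$\cos2\pi x_1+\cos2\pi x_2$ has mean zero. At a point where this function is
non-negative, $\|x_1\|+\|x_2\|\le1/2$.

(c) Suppose that any $g$ independent elements of $S$ form a basis of $\Z^g$.
By Cramer's rule, a minimal dependence has the form $b_0+\dots+b_k=0$ after
changes of sign. Write a point of the span $W$ as $\sum(\lambda_i+t)b_i$, and
average $\sum\|\lambda_i+t\|$ over $t\in\R/\Z$. This gives
$\delta_W\ge k/2-(k+1)/4=(k-1)/4$.

Together these show that a set with $\delta<1/4$ is a cross. Now let
$\delta(S)<1/2$. If (a) applies, then $S\bmod\R a$ is a cross. Otherwise we
are in the situation of (c), and every minimal dependence has at most three
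terms. If none has three terms, then $S$ is a cross and we delete a
coordinate.

So let $b_0+b_1+b_2=0$ span a plane $W$. Then $S\bmod W$ is a cross, and
$S\cap W=\{b_0,b_1,b_2\}^\pm$ by the hypothesis of (c). Distinct
$a,a'\in S\setminus W$ are not congruent modulo $W$. Otherwise they would
form a minimal dependence of four terms with two of the $b_i$ not parallel to
$a-a'$. Hence $S\bmod\R b_0$ is a cross.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
Suppose that there is a sequence of counterexamples, with $A$ symmetric and
$p\to\infty$. We pass to subsequences freely. Write
$$ n_i=2m_i+1,\qquad n:=n_{j+1}=2m+1,\qquad N:=n_1\dotsm n_{j+1}, $$
and $\Delta_j:=m_1+\dots+m_j$. Then $\alpha N\ge2j+m/(u+1)\ge2j+1$.

We shall twice use the following fact.
\begin{itemize}
\item[$(*)$] No quotient $X$ of $G$ with invariant factors $n_1,\dots,n_i$,
where $i\le j$, satisfies $\diam_A(X)\ge\Delta_j-m/200$.
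\end{itemize}
Otherwise Theorem~\ref{t:stab} gives a cross quotient of $X$ with absolute
diameter at least $\Delta_j-m/4$. Every proper quotient of
$\Z_{n_1}\oplus\dots\oplus\Z_{n_j}$ has absolute diameter at most
$\Delta_j-m/2$. So this cross quotient would be the one we seek.

\smallskip\noindent\emph{Step 1: parameters of a quotient.} For a quotient
$X$ of $G$ put
\begin{gather*}
x(X):=\log_n|X/nX|,\qquad s(X):=x(X)-\Delta(X/nX)/m,\\
\tau(X):=n\big(\Delta(nG)-\Delta(nX)\big)/m.
\end{gather*}
An invariant factor $q$ of $X$, with $q_0:=\gcd(q,n)$, satisfies
$q-1\le n(q/q_0-1)+(q_0-1)$. Summing, and using $n\Delta(nG)=\Delta_j-jm$, we
get
\begin{equation}\label{e:DX}
\Delta(X)\le n\Delta(nX)+\Delta(X/nX)
=\Delta_j+m\big(x(X)-j-\tau(X)-s(X)\big).
\end{equation}
Let $P(X)$ be the product of the invariant factors of $X/nX$ other than $n$.
By \eqref{e:small},
\begin{equation}\label{e:P}
0\le\log_nP(X)\le2s(X).
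\end{equation}
By Lemma~\ref{l:delta}, the kernel $U$ of $nG\to nX$ satisfies
$n\Delta(U)\le m\tau(X)$. In particular $\log_n|U|=o(\tau(X))$, and either
$\tau(X)=0$ or $\tau(X)\ge p-1$.

\smallskip\noindent\emph{Step 2: a cross with $j-O(1)$ generators.} Let
$Q=G/H$ be a cross quotient with $\Delta(Q)$ as large as possible. By
Theorem~\ref{t:stab}, every quotient $X$ of $G$ satisfies
\begin{equation}\label{e:best}
\diam_A(X)\le\theta\Delta(X)+(1-\theta)\Delta(Q).
\end{equation}
Let $x,s,\tau$ be the parameters of $Q$, and put $y:=j+1-x$ and $r:=\rk(Q)$.
Write $\omega$ for any quantity which is $o(1+|y|+s+\tau)$.

The invariant factors of $Q$ after the $j$th divide $n$. Their product is
$n^{1-y}$ if one of them equals $n$, and is at most $P(Q)$ otherwise. As each
of the first $r$ factors is at least $p$, we get
$\frac{2r+1}{2j+1}\le2^{\max\{r-j,0\}}\le n^\omega$. The set $A$ meets $2r+1$
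cosets of $H$, so in one of them it has density
$\beta\ge\alpha|Q|/(2r+1)$. Since $N=n^{j+1}|nG|$, Step~1 gives
$\log_n(1/\beta)\le y+\omega$.

Among all cosets of all subgroups $H'\le H$, choose one maximizing
$\beta'[H:H']^{\eta-1}$, where $\beta'$ is the density of $A$ in the coset.
The uniform measure on this part of $A$, translated into $H'$, is spread. Put
$Q':=G/H'$ and $x':=x(Q')\ge x$. From $\beta'\ge\beta[H:H']^{1-\eta}$ and
$[H:H']\ge n^{x'-x}$ we obtain
\begin{equation}\label{e:incr}
(1-\eta)(x'-x)+\log_n(1/\beta')\le y+\omega.
\end{equation}
In particular $y\ge-\omega$. Also $nH'$ lies in the kernel of $nG\to nQ$, so
$n\Delta(nH')\le m\tau$. Lemma~\ref{l:spread} now shows that
$l_A\le\omega m$ on $H'$. Hence, by \eqref{e:best},
\begin{equation}\label{e:main}
\Delta_j\le\omega m+\theta\Delta(Q')+(1-\theta)\Delta(Q).
\end{equation}
Substituting \eqref{e:DX} and \eqref{e:incr} gives
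$$ \Big(1-\frac\theta{1-\eta}\Big)y+(1-\theta)(\tau+s)\le1+\omega. $$
Both coefficients exceed $0.019$, and $y\ge-\omega$. So $|y|+\tau+s\le53$.
Consequently $\omega=o(1)$ and $\tau=0$, and \eqref{e:incr} gives $x'<j+2$.

By \eqref{e:main}, we now have $\Delta(Q)\ge\Delta_j-O(m)$. Suppose that
$n_i>n$ and the $i$th invariant factor of $Q$ is smaller than $n_i$. As
$nQ\cong nG$, this factor contributes at least $(n_i-n)/2$ to the right side
of \eqref{e:DX}, and at most $n_i/(2p)$ to the left side. The difference is
at least $(p-2)n/2$, which is impossible. So the invariant factors of $Q$ are
$n_1,\dots,n_w$, including all $n_i>n$, followed by proper divisors of $n$.
By \eqref{e:P}, $w=j+O(1)$. Moreover $w<j$, since we have a counterexample.
We may assume that $v:=j+1-w$ is constant.

Enlarge $H$ so that only the first $w$ factors of $Q$ remain, and lift the
generators of the cross to $a_1,\dots,a_w\in A$. Comparing orders shows that
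$nG\to nQ$ is bijective, so $nG\cap H=\{0\}$ and $n_ia_i=0$. Thus, with
$T:=\<a_1,\dots,a_w\>$,
\begin{equation}\label{e:form}
G=T\oplus H,\qquad nH=\{0\},\qquad A=A_0\cup\bigcup_{i=1}^w\pm(a_i+B_i),
\end{equation}
where $A_0$ and the $B_i$ are subsets of $H$ containing $0$. The group
$V:=H/H'$ has order $n^{x'-w}<n^{v+1}$. It is generated by the image $Y$ of
$A_0\cup\bigcup B_i^\pm\seq2A$.

\smallskip\noindent\emph{Step 3: a lattice model.} Fix
$\eps\in(0,10^{-4}]$, and take a chain in $Y$ generating $V$. At most $v$ of
its indices equal $n$, and the others have sum $o(n)$ by \eqref{e:small}.
Hence $|\lfloor\eps n\rfloor Y|\ge(\eps/2v)^v|V|$. Lemma~\ref{l:bog} gives a
set $\Gamma_\eps$ of $O_\eps(1)$ characters of $V$. The elements of their
common kernel $V_\eps$ have length at most $16\eps n$ in $Q'$. These
characters embed $V/V_\eps$ in $\Z_n^{\Gamma_\eps}$, sending $Y$ to the
reductions of integer vectors with entries $O_\eps(1)$.

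Let $\Lambda$ be the lattice generated by these vectors. Its index in
$\R\Lambda\cap\Z^{\Gamma_\eps}$ is $O_\eps(1)$, hence coprime to $n$.
Therefore $V/V_\eps\cong\Lambda/n\Lambda\cong\Z_n^{v'}$ for some $v'\le v$.
The quotient $T\oplus V/V_\eps$ has diameter at least
$\Delta_j-16\eps n-o(m)$, so $(*)$ forces $v'=v$.

The same argument with $\Gamma_\eps\cup\Gamma_{\eps'}$ shows that
$V/(V_\eps\cap V_{\eps'})\cong\Z_n^v$. So for fixed $\eps,\eps'$ we
eventually have $V_\eps=V_{\eps'}$. Take $\eps=10^{-4}$ and let
$\overline G:=T\oplus\Lambda/n\Lambda$. As $\eps'$ can be arbitrarily small,
\begin{equation}\label{e:model}
\diam_A(\overline G)\ge\Delta_j+u-o(m).
\end{equation}
The invariant factors of $\overline G$ are $n_1,\dots,n_{j+1}$. The image
$\oA$ of $A$ has the form \eqref{e:form}, where we now regard $A_0$ and the
$B_i$ as subsets of one fixed finite subset of $\Lambda\cong\Z^v$.

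\smallskip\noindent\emph{Step 4: few of the $B_i$ are non-zero.} Let
$z\in\overline G$ have maximal length, and let $\sum\zeta_ia_i$, with
$|\zeta_i|\le m_i$, be its $T$-component. The length of $z$ is at most
$\sum|\zeta_i|+2vm$. So $\sum_{i\le w}(m_i-|\zeta_i|)=O(m)$ by
\eqref{e:model}.

Fix $B\ne\{0\}$ and let $I:=\{i\colon B_i=B\}$. Suppose that
$\sum_{i\in I}|\zeta_i|\ge2n|B|$. Let $U$ be the subgroup of
$\Lambda/n\Lambda$ generated by $B$. Every representation of $z$ modulo $U$
has at least $n|B|$ terms of the same sign from the sets $\pm(a_i+B)$ with
$i\in I$. By varying their $B$-components we can change the sum by any
element of $U$. So $\overline G/U$ has the same diameter as $\overline G$. As
in Step~3, $U\cong\Z_n^{v''}$ with $v''\ge1$, and this contradicts $(*)$.

There are $O(1)$ possible sets $B$, so $\sum_{B_i\ne\{0\}}m_i=O(m)$. Thus
only $O(1)$ indices have $B_i\ne\{0\}$, and all of them have $n_i=n$.

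\smallskip\noindent\emph{Step 5: conclusion.} We now have
$$ 2j+m/(u+1)\le\alpha N\le|\oA|\le2j+O(1), $$
so $u\ge\gamma m$ for some constant $\gamma>0$. Each index with $B_i=\{0\}$
gives a direct summand $\<a_i\>$ which contributes exactly $m_i$ to the
diameter. Split these summands off. What remains is $\Z_n^g$, generated by
the reduction of a symmetric generating set $S$ of $\Z^g$. We may take $g$
and $S$ to be fixed.

By \eqref{e:model}, the diameter of this remaining group is at least
$(g-1+\gamma-o(1))m$. Rounding real coefficients shows that it is at most
$n\mu(S)+O(1)$. Hence $\mu(S)>(g-1)/2$. Reduce the epimorphism of
Lemma~\ref{l:lattice} modulo $n$ and restore the summands $\<a_i\>$. The
result is a cross quotient with invariant factors $n_1,\dots,n_j$, a
contradiction.
\end{proof}

\section{Slowly generating sets, IV: The whole range}\label{s:all}

\begin{proof}[Proof of Theorem~\ref{t:all}]
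The lower bound is Lemma~\ref{l:lower}. For the upper bound we use induction
on $|G|$. Suppose that $A$ is symmetric and generates $G$, that $z\notin hA$,
and that $\alpha$ exceeds all the listed numbers. Put $m_i:=(n_i-1)/2$ and
write $h=m_1+\dots+m_j+u$ with $0\le u<m_{j+1}$. Let $n:=n_{j+1}=2m+1$.

If $j=0$ and $h\ge3$, we contradict Theorem~\ref{t:exp}. If $h\le2$, we
contradict Theorem~\ref{t:KL}, whose values are obtained with $t=0$, $d=n_1$
and, where (ii) applies, $D=|G|/n_1$. So $j\ge1$.

Put $\alpha^*:=\alpha n_1\dotsm n_j$. Use (i) with the divisors
$n_1,\dots,n_j,n$ if $u\ge1$, and (ii) with the divisors $n_1,\dots,n_j$ if
$u=0$. This gives
\begin{align}
\alpha^*&>(c(n,u)+2j)/n&&\text{if }u\ge1,\label{e:u1}\\
\alpha^*&>1+\frac2D\Big(j+\Big\lfloor\frac{D-2}{m_j}\Big\rfloor\Big)
&&\text{if }u=0,\label{e:u0}
\end{align}
the latter for every divisor $D>1$ of $|G|/(n_1\dotsm n_j)$. By \eqref{e:c},
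or by taking $D=n$, the hypothesis of Theorem~\ref{t:cross} holds. As before,
we obtain \eqref{e:form} with $w=j$. The invariant factors of $H$ are
$n_{j+1},n_{j+2},\dots$.

Write $z=\sum\zeta_ia_i+z_0$ with $|\zeta_i|\le m_i$ and $z_0\in H$. Choose
$x_i,y_i\ge0$ with $x_i-y_i=\zeta_i$ and $t_i:=x_i+y_i\in\{m_i-1,m_i\}$. Put
$u':=h-\sum t_i\ge u$. Then
$$ z_0\notin X:=u'A_0+\sum_{i=1}^j(x_iB_i-y_iB_i). $$
Let $L:=\pi(X)$, $K:=H/L$ and $D:=|K|$. Let the images of $A_0$ and $B_i$ in
$K$ have sizes $2k+1$ and $b_i+1$, and put $b:=\sum b_i$. Kneser's theorem
and direct counting give
\begin{equation}\label{e:end}
2ku'+\sum t_ib_i\le D-2,\qquad\alpha^*\le(2k+2b+2j+1)/D.
\end{equation}

Suppose that $u=0$. If $u'=0$, then $b\le\lfloor(D-2)/m_j\rfloor$ and
$2k+1\le D$. If $u'\ge1$, then $2k+2b\le D-2$. Both contradict \eqref{e:u0}.
So $u\ge1$, and three cases remain.

\smallskip\noindent\emph{Case 1: $D<4n$ and $K\not\cong\Z_n$.} The invariant
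factors of $K$ are proper divisors of $n$, so $\Delta(K)=o(m)$ by
\eqref{e:small}. By Lemma~\ref{l:delta}, the image of $x_iB_i-y_iB_i$ is the
subgroup generated by the image of $B_i$. As $X/L$ is aperiodic, all
$B_i\seq L$. Hence the image of $A_0$ generates $K$, with diameter greater
than $u$.

By induction, $(2k+1)/D$ is at most one of the numbers listed for $K$ and
$u+1$. Write this number as $\nu/M$, where $M$ is the product of all the
divisors involved, including the additional one in (ii). Then $M\le D$, and
$$ \alpha\le\frac{2k+1+2j}{n_1\dotsm n_jD}\le\frac{\nu+2j}{n_1\dotsm n_jM}. $$
The right side is listed for $G$ and $\rho$: put $n_1,\dots,n_j$ in front of
the divisors chosen for $K$. This is a contradiction.

\smallskip\noindent\emph{Case 2: $D=n$ or $D\ge4n$, and $2u<m$.} Now all
$t_i\ge2u$, so \eqref{e:end} gives $\alpha^*\le(c(D,u)+2j)/D$. For $D=n$ this
contradicts \eqref{e:u1}. For $D\ge4n$ we use $c(D,u)\le(D-3)/u+1$, which
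holds because $D$ is odd. With \eqref{e:c} it gives
$$ \alpha^*\le\frac1u+\frac{2j+1-3/u}D\le\frac1u+\frac{2j-1-1/u}n
\le\frac{c(n,u)+2j}n, $$
since $0\le2j+1-3/u\le3(2j-1-1/u)$. Again this contradicts \eqref{e:u1}.

\smallskip\noindent\emph{Case 3: $D=n$ or $D\ge4n$, and $2u\ge m$.} Here
\eqref{e:u1} reads $\alpha^*>(2j+3)/n$, and \eqref{e:end} gives
$(m-1)(k+b)\le D-2$. If $D\ge4n$, then
$$ \alpha^*\le\frac{2j+1}{4n}+\frac2{m-1}<\frac{2j+3}n. $$
So $D=n$ and $k+b=2$. Since $4u'\ge2m$ and $t_i+2u'\ge m+2u\ge2m$ for each
$i$, the first inequality in \eqref{e:end} forces $k=0$ and $b=2$.

Now $A_0\seq L$, so $\sum|B_i|>(j+1)|L|$, whereas $\sum|B_i+L|=(j+2)|L|$.
Hence $A$ fills more than half of some $L$-coset, and $L\seq2A$. The image of
$\sum(x_iB_i-y_iB_i)$ in $K$ is $X/L$, which by Kneser's theorem has at least
$1+2(m-1)=n-2$ elements. Choose $i$ with $b_i>0$. The image of $B_i-B_i$ has
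at least three elements, so adding it gives all of $K$. Therefore
$l_A(z)\le\sum t_i+4\le h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:four}]
For $d\equiv3,5,1\pmod6$, the number $c(d,3)/d$ equals $\frac13$,
$\frac13-\frac2{3d}$, $\frac13-\frac4{3d}$, respectively. Part (ii) of
Theorem~\ref{t:exp} occurs only in the last case and adds at most $4/(5d)$,
because $D$ is odd. This settles the case $3\mid n$. Otherwise a proper
divisor $d\le n/5$ gives at most $\frac13-\frac8{3n}$, so $d=n$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:vector}]
In Theorem~\ref{t:all} we must have $d_i=d=p$, and $t$ is determined by the
condition $u_0:=h-tm\in[1,m]$. After multiplication by $p^{t+1}$, part (i)
gives $c(p,u_0)+2t$ if $u_0<m$. If $u_0\mid m$, part (ii) gives
$$ c(p,u_0)+\frac2{u_0}+\frac2D\Big(t-\frac1{u_0}\Big). $$
For $t=0$ and $r\ge2$ this is largest at $D=p^{r-1}$. For $t\ge1$ it is
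largest at $D=p$ and is at most $c(p,u_0)+2t$, so it matters only when
$u_0=m$. The three formulae follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} B.~Bajnok, \emph{The $h$-critical number of finite abelian
groups}, Unif. Distrib. Theory \textbf{10} (2015); arXiv:1412.4058.

\bibitem{B2} B.~Bajnok, \emph{More on the $h$-critical numbers of finite
abelian groups}, arXiv:1611.07269.

\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera, \emph{On the scaling
limit of finite vertex transitive graphs with large diameter}, Combinatorica
\textbf{37} (2017); arXiv:1203.5624.

\bibitem{CFM} F.~R.~K.~Chung, V.~Faber and T.~A.~Manteuffel, \emph{An upper
bound on the diameter of a graph from eigenvalues associated with its
Laplacian}, SIAM J. Discrete Math. \textbf{7} (1994), 443--457.

\bibitem{DT} A.~A.~Davydov and L.~M.~Tombak, \emph{Quasi-perfect linear
binary codes with distance $4$ and complete caps in projective geometry},
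Problems Inform. Transmission \textbf{25} (1989), 265--275.

\bibitem{G} J.~T.~Griesmer, \emph{Semicontinuity of structure for small
sumsets in compact abelian groups}, Discrete Anal. 2019, Paper No.~18;
arXiv:1807.01694.

\bibitem{H} Y.~O.~Hamidoune, \emph{Hyper-atoms and the critical pair theory},
arXiv:0805.3522; see also \emph{Some additive applications of the
isoperimetric approach}, Ann. Inst. Fourier \textbf{58} (2008), 2007--2036.

\bibitem{HKM} T.~Helleseth, T.~Kl{\o}ve and J.~Mykkeltveit, \emph{On the
covering radius of binary codes}, IEEE Trans. Inform. Theory \textbf{24}
(1978), 627--628.

\bibitem{KaL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and
lattice-point-free convex bodies}, Ann. of Math. \textbf{128} (1988),
577--602.

\bibitem{KL} B.~Klopsch and V.~F.~Lev, \emph{How long does it take to
generate a group?}, J. Algebra \textbf{261} (2003), 145--171;
arXiv:0911.2908.

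\bibitem{KL2} B.~Klopsch and V.~F.~Lev, \emph{Generating abelian groups by
addition only}, Forum Math. \textbf{21} (2009), 23--41; arXiv:0911.2966.

\bibitem{K} M.~Kneser, \emph{Absch\"atzung der asymptotischen Dichte von
Summenmengen}, Math. Z. \textbf{58} (1953), 459--484.

\bibitem{L} V.~F.~Lev, \emph{Generating binary spaces}, J. Combin. Theory
Ser.~A \textbf{102} (2003), 94--109.

\bibitem{TV} T.~Tao and V.~Vu, \emph{John-type theorems for generalized
arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219}
(2008), 428--449.

\end{thebibliography}

\end{document}
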